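# Integrating products of distances: the computational threshold for logarithmic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the integral of $\prod_{i<j}\|v_i-v_j\|^\beta$ can be efficiently approximated, if each point $v_i\in\mathbb R^d$ is distributed according to its own, arbitrary, finitely supported measure. For $\beta\le 2$ there is a fully polynomial randomized approximation scheme, polynomial also in $d$. For every $\beta>2$ approximation is NP-hard, already on the line. Thus products of quadratic forms lie exactly at the threshold. The same holds for mollified potentials. For the $\ell_p$ norm, $1\le p\le 2$, the threshold is $\beta=p$, while two different charges make the problem hard for every $\beta>0$. For identical particles in Euclidean space the algorithm reaches $\beta=4$. We also approximate Barvinok's Gaussian integral of $\prod_{i<j}(1+\alpha\|v_i-v_j\|^2)$ in polynomial time for all $\alpha>0$ and all $d$.

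## 1. Introduction and main results

Partition functions of particles with logarithmic repulsion have closed forms in a few highly symmetric situations, such as the integrals of Selberg and Mehta, see [FW08]. Elsewhere one needs an algorithm. Barvinok [Ba20] considered $s$ independent standard Gaussian vectors in $\mathbb R^d$ and the expectation of
$$\prod_{1\le i<j\le s}\left(1+\alpha\|v_i-v_j\|^2\right).$$
By bounding complex zeros, he approximated it in quasi-polynomial time when $\alpha$ is below a constant multiple of $1/\max\{d,s\}$. The logarithmic potential itself corresponds to $\alpha\to+\infty$.

In this paper we remove the restriction on $\alpha$, allow every particle its own external potential, and find the exponent at which the problem becomes intractable.

**(1.1) The integral.** We fix rational numbers $1\le p\le2$, $h\ge0$ and $\beta>0$, and let
$$\rho(x)=\left(h+\|x\|_p^p\right)^{1/p}\quad\text{for}\quad x\in\mathbb R^d .$$
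Given positive measures $\nu_1,\dots,\nu_s$ on $\mathbb R^d$, we define
$$Z=\int\prod_{1\le i<j\le s}\rho(v_i-v_j)^\beta\ d\nu_1(v_1)\cdots d\nu_s(v_s).\tag{1.1.1}$$
The main case is $p=2$. Then $h=0$ gives the logarithmic potential, and $h=1/\alpha$ gives the mollified potential of [Ba20].

Unless stated otherwise, each $\nu_i$ is given as a finite list of rational points with rational weights. An *FPRAS* is a randomized algorithm which, with probability at least $3/4$, computes the required quantity within relative error $\epsilon$, in time polynomial in the input size and $1/\epsilon$. In all algorithmic statements, $d$ is part of the input, and $h$ may be as well.

**(1.2) Theorem.**

1. *If $\beta\le p$, there is an FPRAS for (1.1.1).*
2. *If $\beta>p$, then for every fixed $\delta>0$ it is NP-hard to approximate (1.1.1) within a factor of $\exp(s^{1-\delta})$. This holds for $d=2$, and for $d=1$ if $p=2$, even when every $\nu_i$ has at most three atoms.*

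Part (1) has no smallness, sparsity or convexity assumption. It does require the particles to carry equal charges.

**(1.3) Theorem.** *Fix distinct positive rational numbers $c,c'$. Give each particle a charge $c_i\in\{c,c'\}$ and replace the exponent of $\rho(v_i-v_j)$ in (1.1.1) by $\beta c_ic_j$. Then for every $\beta>0$ it is NP-hard to approximate the integral within a factor of $e^{s}$, already for $d=1$.*

Hence for $p=2$ and any fixed finite set of positive rational charges, the classification is complete. Unless $\mathrm{RP}=\mathrm{NP}$, an FPRAS exists if and only if there is a single charge $c$ and $\beta c^2\le2$.

When the measures coincide, the admissible exponent doubles.

**(1.4) Theorem.** *Suppose that $\nu_1=\dots=\nu_s$.*

1. *If $\beta\le2p$, there is an FPRAS for (1.1.1).*
2. *If $p=2$, $h=0$, $\beta>8$ and $d$ is part of the input, it is NP-hard to approximate (1.1.1) within a factor of $2$.*

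Part (1) covers the three classical exponents $\beta=1,2,4$, in every dimension and every external potential. Finally, we return to the Gaussian measure.

**(1.5) Theorem.** *Let $v_1,\dots,v_s$ be independent standard Gaussian vectors in $\mathbb R^d$ and let $\alpha>0$ be rational. Then*
$$\mathbf E\prod_{1\le i<j\le s}\left(1+\alpha\|v_i-v_j\|^2\right)\tag{1.5.1}$$
*can be approximated within relative error $\epsilon$, with probability at least $3/4$, in time polynomial in $s$, $d$, $1/\epsilon$ and the bit length of $\alpha$.*

**(1.6) Earlier work.** The algorithms use Lorentzian polynomials [BH20], [A+19]. For identical particles with $h=0$, $p=2$, $d\le2$ and $\beta\le2$, the integrand is a power of a Vandermonde determinant, and the results of [A+19] on powers of determinants apply. Zhang [Zh26] used the negative type of $|x-y|^\beta$ to show that the partition polynomial of particles on the line is Lorentzian for $\beta\le2$. The first half of Lemma 3.2 is the same observation for a general matrix of negative type.

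To handle different measures, or exponents up to $4$, we have to multiply the coefficients of two Lorentzian polynomials. This became possible with the recent algorithms of OpenAI [Op26] and of Chen and Liu [CL26] for counting common bases of two matroids. Sections 3.3–3.6 and 4.1 adapt that line of work, in particular the transport argument from quadratic signatures that we associate with [Op26], together with the annealing scheme of [J+04]. We claim no novelty for this method, and prove the weighted form we need in full.

The hardness gadget is a six-vertex model in an ordered phase. Cai, Liu and Lu [C+19] proved that such models are hard to approximate on general 4-regular graphs.

What is new is the identification of the threshold. Negative type puts (1.1.1) within reach of the matroid intersection method, and as soon as $\beta$ exceeds $p$, four points realize a hard six-vertex model.

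Section 2 contains applications and open questions. Section 3 proves the inequality on which the algorithm rests, Section 4 describes the algorithm, and Section 5 proves hardness.

## 2. Connections and applications

**(2.1) Continuous measures and different couplings.** For $p=\beta=2$, the integrand of (1.1.1) is a polynomial of degree at most $2s-2$ in each $v_i$. So a Gaussian measure with any mean and covariance can be replaced by its product Gauss quadrature with $s^d$ nodes, without changing the integral. For fixed $d$, our algorithm therefore applies to particles held in arbitrary individual harmonic traps.

The coupling may also depend on the pair. If $1/\alpha_{ij}=\|b_i-b_j\|^2$ for some vectors $b_1,\dots,b_s$, then
$$1+\alpha_{ij}\|v_i-v_j\|^2=\alpha_{ij}\left\|(v_i,b_i)-(v_j,b_j)\right\|^2,$$
and we again have an instance of (1.1.1).

**(2.2) Slater–Jastrow states.** Let $z_1,\dots,z_n\in\mathbb R^d$ be rational sites. Let $\Phi$ be an $s\times n$ matrix over $\mathbb Q(i)$, $s<n$, whose rows are regarded as orbitals. The squared norm of the Slater determinant with a logarithmic Jastrow factor is
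$$\sum_{|S|=s}|\det\Phi_S|^2\prod_{\{u,v\}\subset S}\|z_u-z_v\|^\beta .$$
Theorem 4.1 below gives an FPRAS for this sum when $\beta\le2$.

Indeed, we make the distances positive as in Corollary 4.2. An exponentially small random perturbation of $\Phi$, with polynomially many bits, makes all maximal minors non-zero with high probability. Let $Q(S)=|\det\Phi_S|^2$. Up to a constant, $Q(S)$ is the squared modulus of the complementary minor of a matrix whose rows span $\ker\Phi$.

Hence the quadratic derivatives of $\sum_S Q(S)^\theta y^{[n]\setminus S}$ have coefficients proportional to $|\det(\xi_u,\xi_v)|^{2\theta}$ for some $\xi_u\in\mathbb C^2$. After the $\xi_u$ are normalized, $|\det(\xi_u,\xi_v)|$ is proportional to the chordal distance on the Riemann sphere. So these polynomials are Lorentzian for $0\le\theta\le1$, by the facts listed in Section 3.1.

**(2.3) What remains open.** If $h=0$ and all $\nu_i$ are supported on the same $s$ points, then (1.1.1) is a multiple of the permanent of an arbitrary non-negative matrix. A deterministic version of Theorem 1.2(1) would therefore derandomize [J+04].

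Our results do not contain those of [Ba20], which are deterministic, give a zero-free region, and allow any set of interacting pairs. We also do not know the complexity for identical particles in Euclidean space when $4<\beta\le8$.

## 3. Lorentzian polynomials and a variance inequality

**(3.1) Preliminaries.** A homogeneous polynomial of degree $m\ge2$ with non-negative coefficients is *Lorentzian* if its support is M-convex and the Hessian of each partial derivative of order $m-2$ has at most one positive eigenvalue. Homogeneous polynomials of degree at most $1$ with non-negative coefficients are Lorentzian by convention. We only need two M-convex supports: all monomials of a given degree, and all square-free monomials of a given degree.

By [BH20], Lorentzian polynomials are log-concave on the positive orthant. Their class is closed under products, derivatives in non-negative directions, linear substitutions with non-negative coefficients, and taking the multi-affine part.

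A symmetric non-negative matrix $(a_{uv})$ with zero diagonal has *negative type* if
$$\sum_{u,v}a_{uv}t_ut_v\le0\quad\text{whenever}\quad\sum_ut_u=0.$$
Such a matrix has at most one positive eigenvalue. Matrices of squared Euclidean distances have negative type, and so do sums of matrices of negative type. By Schoenberg's theorem [Sc38], negative type is preserved when the off-diagonal entries are raised to a power $0<\theta\le1$. The matrix with all off-diagonal entries $1$ also has negative type. Consequently, for any points $z_u\in\mathbb R^d$:

(3.1.1) If $0<\beta\le p$, the matrix with off-diagonal entries $\rho(z_u-z_v)^\beta$ and zero diagonal has negative type.

For a matrix $A=(a_{uv})$ and $S\subset[n]=\{1,\dots,n\}$, we write $A(S)=\prod_{\{u,v\}\subset S}a_{uv}$ and $x^S=\prod_{u\in S}x_u$.

**(3.2) Lemma.** *Let $A$ have negative type and positive off-diagonal entries, and let $w_1,\dots,w_n>0$. Then the polynomials*
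$$\sum_{|S|=s}w^SA(S)\,x^S\quad\text{and}\quad\sum_{|S|=s}A(S)\,y^{[n]\setminus S}$$
*are Lorentzian.*

*Proof.* We differentiate the first polynomial in the variables of a set $R$ with $|R|=s-2$. The Hessian of the result is a positive multiple of $(c_ua_{uv}c_v)_{u,v\notin R}$, where $c_u=w_u\prod_{r\in R}a_{ur}$. It has at most one positive eigenvalue.

For the second polynomial, we note that
$$A([n]\setminus T)=A([n])\,A(T)\prod_{u\in T}\ \prod_{v\ne u}a_{uv}^{-1}.$$
So it is a positive multiple of a polynomial of the first kind, of degree $n-s$. ∎

**(3.3) Transversals.** In the rest of this section, $f$ is a multi-affine Lorentzian polynomial of degree $n\ge2$ in $n$ pairs of variables $\{x_i,y_i\}$. We identify a monomial with its set $X$ of variables and write $f(X)$ for its coefficient. For a family $\mathcal F$ of sets, $f(\mathcal F)$ is the sum of their coefficients. We abbreviate $X\cup\{a\}$ to $X+a$.

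Let $\Omega_0$ be the family of *transversals*, the sets that meet every pair exactly once. For $i\neq j$, let $\Omega_{ij}$ consist of the sets that miss pair $i$, contain pair $j$, and meet every other pair once. Let $\Omega$ be the union of $\Omega_0$ and all $\Omega_{ij}$. We assume that $f(\Omega_0)>0$ and put
$$r_{ij}=\frac{f(\Omega_{ij})}{f(\Omega_0)},\qquad r_{ii}=1 .$$

**(3.4) Lemma.** *We have $r_{ij}r_{jk}\le r_{ik}$ for all $i,j,k$. In particular, the product of the $r_{ij}$ around any cycle is at most $1$.*

*Proof.* We may assume that $i\ne j$, $j\ne k$ and $f(\Omega_0)=1$. We substitute $x_l=y_l=t_l$ for all $l$ and differentiate once in each $t_l$ with $l\ne i,j$. The Hessian $H$ of the result is non-negative and has at most one positive eigenvalue. Hence its principal minors of order $2$ are non-positive, and those of order $3$ are non-negative.

We have $H_{ij}=1$, $H_{jj}=2r_{ij}$ and $H_{ii}=2r_{ji}$. Thus $4r_{ij}r_{ji}\le1$, which settles the case $k=i$.

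For $k\ne i$ we have $H_{ik}=2r_{jk}$, $H_{jk}=2r_{ik}$ and $H_{kk}=0$. The minor on $\{i,j,k\}$ gives
$$2H_{ij}H_{jk}H_{ik}-H_{ii}H_{jk}^2-H_{jj}H_{ik}^2\ge0 .$$
Hence $H_{jj}H_{ik}\le2H_{ij}H_{jk}$, which is the assertion. ∎

We now fix a function $g:\Omega\to\mathbb R$. If a set $L$ misses one pair and meets each other pair once, then $L+a\in\Omega$ for each of the $n+1$ variables $a\notin L$. For such $L$ we define
$$E_L=\sum_{\{a,b\}:\ a,b\notin L}\min\{f(L+a),f(L+b)\}\,\bigl(g(L+a)-g(L+b)\bigr)^2,\qquad\mathcal E(g)=\sum_LE_L .$$
For a set $Y$ of variables and a set $U$ of indices, $Y*U$ denotes the family of sets obtained by adding to $Y$ one variable from each pair with index in $U$.

Consider a partition $[n]=\{i\}\sqcup J\sqcup U$ and a set $\sigma$ consisting of one variable from each pair with index in $J$. Let $W$ consist of $x_i$, $y_i$ and the remaining variables of the pairs in $J$. For distinct $a,b\in W$ and $k\in U$, let
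$$c_a=f\bigl((\sigma+a)*U\bigr),\qquad M^k_{ab}=f\bigl((\sigma+a+b)*(U\setminus\{k\})\bigr),\qquad M^k_{aa}=0 .$$
Let $m_a$ be the $f$-weighted mean of $g$ on $(\sigma+a)*U$, and let $E(\sigma,i)=\sum_{L\in\sigma*U}E_L$.

**(3.5) Lemma.** *Suppose that $f(X)>0$ for all sets $X$ of size $n$. Let $u\in\mathbb R^W$ satisfy $\sum_au_ac_a=0$, and let*
$$R=\sum_{a\in W}u_a^2c_a-\sum_{k\in U}\langle M^ku,u\rangle .$$
*Then $R\ge0$ and*
$$\Bigl(\sum_{a\in W}u_ac_am_a\Bigr)^2\le R\,E(\sigma,i).$$

*Proof.* We use induction on $|U|$. If $U=\emptyset$, then $c_a=f(\sigma+a)$ and $m_a=g(\sigma+a)$. We choose $b$ with the largest $c_b$, write the sum as $\sum_au_ac_a(m_a-m_b)$, and apply the Cauchy–Schwarz inequality.

Otherwise, we pick $k\in U$ and extend $M^k$, by the same formula, to a matrix $H$ indexed by $W\cup\{x_k,y_k\}$. To obtain $H$ from $f$, one differentiates in the variables of $\sigma$, applies $\partial_{x_l}+\partial_{y_l}$ and sets $x_l=y_l=0$ for each $l\in U\setminus\{k\}$, and takes the Hessian. So $H$ has at most one positive eigenvalue.

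Since $c_a=H_{ax_k}+H_{ay_k}$, we may put
$$c=H_{x_ky_k}>0,\qquad I=\sum_{a\in W}u_aH_{ax_k}=-\sum_{a\in W}u_aH_{ay_k}.$$
Let $e_a$ denote the coordinate vectors. The vectors $e=e_{x_k}+e_{y_k}$ and $z=u+(I/c)(e_{x_k}-e_{y_k})$ satisfy $\langle He,e\rangle=2c>0$ and $\langle He,z\rangle=0$. Therefore
$$\langle M^ku,u\rangle+\frac{2I^2}{c}=\langle Hz,z\rangle\le0 .\tag{3.5.1}$$

We apply the induction hypothesis twice:

- to $\sigma+x_k$, with $u$ extended by $u_{y_k}=-I/c$;
- to $\sigma+y_k$, with $u$ extended by $u_{x_k}=I/c$.

Both extensions satisfy the linear condition of the lemma. The two new coordinates refer to the same family $(\sigma+x_k+y_k)*(U\setminus\{k\})$ and have opposite signs. Hence the two resulting sums add up to $\sum_{a\in W}u_ac_am_a$.

For the same reason, for each $l\ne k$ the terms with a new coordinate cancel in the sum of the two forms $\langle M^lu,u\rangle$. So the two values $R',R''\ge0$ satisfy
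$$R'+R''=\sum_{a\in W}u_a^2c_a+\frac{2I^2}{c}-\sum_{l\in U\setminus\{k\}}\langle M^lu,u\rangle\le R,$$
by (3.5.1). Since $E(\sigma,i)=E(\sigma+x_k,i)+E(\sigma+y_k,i)$, the Cauchy–Schwarz inequality completes the induction. ∎

Taking $u_a=1/c_a$, $u_b=-1/c_b$ and all other coordinates zero, we get
$$(m_a-m_b)^2\le E(\sigma,i)\left(\frac1{c_a}+\frac1{c_b}+\frac{2}{c_ac_b}\sum_{k\in U}M^k_{ab}\right).\tag{3.5.2}$$

**(3.6) Proposition.** *Suppose that $r_{ij}\le K$ for all $i,j$, where $K\geq 1$. Let $m_0$ and $m_{ij}$ be the $f$-weighted means of $g$ on $\Omega_0$ and $\Omega_{ij}$. Then, omitting families of zero weight,*
$$\sum_{X\in\Omega_0}f(X)\bigl(g(X)-m_0\bigr)^2+\sum_{i\ne j}f(\Omega_{ij})(m_{ij}-m_0)^2\le32Kn^3\,\mathcal E(g).$$

*Proof.* Add to every variable $\tau>0$ times the sum of all variables, and take the multi-affine part. This gives a Lorentzian polynomial with all multi-affine coefficients positive, which tends to $f$ as $\tau\to0$. By continuity, we may assume that Lemma 3.5 applies.

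We first split $\Omega_0$ along a binary tree. A node is a choice $\sigma$ of one variable from each of some pairs, and the root is $\sigma=\emptyset$. Differentiating $f$ in the variables of $\sigma$ and setting the variables of those pairs to zero gives a Lorentzian polynomial in the remaining pairs. Let $r^\sigma_{ki}$ be its ratios.

There is a remaining index $i$ with $r^\sigma_{ki}\le1$ for all remaining $k$. Otherwise we could find a cycle on which all ratios exceed $1$, contrary to Lemma 3.4. The children of $\sigma$ are $\sigma+x_i$ and $\sigma+y_i$.

For $a=x_i$ and $b=y_i$ we have $M^k_{ab}=r^\sigma_{ki}(c_a+c_b)$, so (3.5.2) gives
$$\frac{c_ac_b}{c_a+c_b}(m_a-m_b)^2\le2n\,E(\sigma,i).$$
We sum over the internal nodes. The left sides add up to the weighted variance of $g$ on $\Omega_0$. A set $L$ that misses pair $i$ is counted on the right at most once, at the node reached by following $L$ from the root until pair $i$ is split. Hence
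$$\sum_{X\in\Omega_0}f(X)\bigl(g(X)-m_0\bigr)^2\le2n\,\mathcal E(g).\tag{3.6.1}$$

Next, we fix $i\ne j$ and take $J=\{j\}$. We choose $\sigma$ in pair $j$ and $a$ in pair $i$ so that $c_a\ge f(\Omega_0)/4$. Let $b$ be the other variable of pair $j$. Then $(\sigma+b)*U=\Omega_{ij}$, and
$$c_b\le4Kc_a,\qquad M^k_{ab}\le f(\Omega_{kj})\le4Kc_a .$$
By (3.5.2),
$$c_b(m_{ij}-m_a)^2\le\bigl(4K+1+8K(n-2)\bigr)\mathcal E(g)\le8Kn\,\mathcal E(g).$$
By Jensen's inequality and (3.6.1),
$$c_b(m_a-m_0)^2\le4Kc_a(m_a-m_0)^2\le8Kn\,\mathcal E(g).$$
So $f(\Omega_{ij})(m_{ij}-m_0)^2\le32Kn\,\mathcal E(g)$. It remains to sum over $i\ne j$ and add (3.6.1). ∎

## 4. Approximating the integral

Real numbers enter the algorithm only through acceptance probabilities, averages and products of ratios. It suffices to compute them to polynomially many bits, and we do not mention rounding again.

**(4.1) Theorem.** *Let $P,Q$ be positive functions on the $s$-subsets of $[n]$, $0<s<n$, given by evaluation oracles, with $|\ln P|,|\ln Q|\le\Lambda$ for some $\Lambda\ge1$. Suppose that for all $0\le\theta\le1$ the polynomials*
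$$\sum_SP(S)^\theta x^S\quad\text{and}\quad\sum_SQ(S)^\theta y^{[n]\setminus S}$$
*are Lorentzian. Then $\sum_SP(S)Q(S)$ can be approximated within relative error $\epsilon$, with probability at least $0.9$, in time polynomial in $n$, $\Lambda$ and $1/\epsilon$.*

*Proof.* Let $m=\lceil6\Lambda\rceil$. For $t=0,\dots,m$, let $f_t$ be the product of the two polynomials at $\theta=t/m$. It is Lorentzian. Let $Z_t=f_t(\Omega_0)$, and let $\mu_t$ be the probability measure on $\Omega_0$ proportional to $f_t$.

Then $Z_0=\binom ns$, the measure $\mu_0$ is easy to sample, and $Z_m$ is the desired sum. All $f_t$ have the same support, on which
$$2^{-1/2}\le f_t(X)/f_{t-1}(X)\le2^{1/2}.\tag{4.1.1}$$

A *scaling* multiplies both variables of each pair $i$ by some $\lambda_i>0$. It preserves $\mu_t$ and multiplies $r_{ij}$ by $\lambda_j/\lambda_i$. We call a scaling *good for $t$* if all ratios of the scaled $f_t$ are at most $2$. The trivial scaling is good for $0$, because $f_0(\Omega_{ij})=\binom{n-2}{s-1}\le\binom ns$.

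*The Markov chain.* Suppose we have a scaling good for $t-1$, and let $f$ be $f_t$ with that scaling. By (4.1.1), its ratios are at most $4$. Let $\pi=f/f(\Omega)$ be the corresponding probability measure on $\Omega$. Then
$$\pi(\Omega_0)\ge\frac1{4n^2}\quad\text{and}\quad\mu_{t-1}\le2\mu_t\le8n^2\pi .\tag{4.1.2}$$
From a state $X$ with $f(X)>0$, we choose $a\in X$ and $b\notin X$ uniformly and exchange them. If the new set $X'$ lies in $\Omega$, we move to it with probability $\frac12\min\{1,f(X')/f(X)\}$. Otherwise we stay.

The transition operator $\mathsf T$ is self-adjoint and positive semidefinite in $L^2(\pi)$, and
$$\langle(I-\mathsf T)g,g\rangle_\pi\ge\frac{\mathcal E(g)}{2n^2f(\Omega)} .$$
We call a function an *observable* if it is constant on each $\Omega_{ij}$. For an observable $\varphi$ of mean zero, the Cauchy–Schwarz inequality and Proposition 3.6 with $K=4$ give
$$\langle\varphi,g\rangle_\pi^2\le256n^5\,\|\varphi\|_\pi^2\,\langle(I-\mathsf T)g,g\rangle_\pi\quad\text{for all }g .$$
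Hence $\varphi$ is orthogonal to the kernel of $I-\mathsf T$. Taking $g=(I-\mathsf T)^{-1}\varphi$, we get
$$\sum_{k\ge0}\langle\mathsf T^k\varphi,\varphi\rangle_\pi\le256n^5\|\varphi\|_\pi^2,$$
where all terms are non-negative. So the average of $\varphi$ over $N$ consecutive states of the stationary chain has variance at most $512n^5\|\varphi\|^2_\pi/N$.

A *run* consists of $N$ consecutive states of the chain, the first of which is drawn from $\mu_{t-1}$. By (4.1.2), the average $\overline\varphi$ over a run of any observable $0\le\varphi\le1$ satisfies
$$\mathbf E\left(\overline\varphi-\mathbf E_\pi\varphi\right)^2\le\eta^2,\quad\text{where}\quad\eta^2=\frac{4096\,n^7}{N}.\tag{4.1.3}$$
We use runs for three purposes.

*Sampling.* We output a uniformly chosen visit of the run to $\Omega_0$. For $\mathcal F\subset\Omega_0$, the output lies in $\mathcal F$ with probability $\mathbf E\bigl(\overline{1_{\mathcal F}}/\overline{1_{\Omega_0}}\bigr)$. For $0\le a\le b$ and $b,b_0>0$ we have
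$$\left|\frac ab-\frac{a_0}{b_0}\right|\le\frac{|a-a_0|+|b-b_0|}{b_0}.$$
So the law of the output is within $8n^2\eta$ of $\mu_t$ in total variation.

*Estimating a ratio.* The number $Z_{t-1}/Z_t$ is the $\mu_t$-mean of $f_{t-1}/f_t$. By (4.1.1)–(4.1.3), a run of polynomial length estimates it within relative error $\epsilon/(10m)$, with any prescribed inverse polynomial probability of failure.

*Updating the scaling.* In the same way we find estimates $\hat r_{ij}$ of $r_{ij}=\pi(\Omega_{ij})/\pi(\Omega_0)$ within additive error $0.1$. We put $\hat r_{ii}=1$ and $\lambda_i=\max_j\hat r_{ij}$. By Lemma 3.4, the numbers $\lambda_i^*=\max_jr_{ij}\ge1$ satisfy $r_{ij}\lambda_j^*\le\lambda_i^*$. Hence
$$r_{ij}\frac{\lambda_j}{\lambda_i}\le\frac{1.1}{0.9}<2 .$$
Composing the current scaling with $\lambda$ gives a scaling good for $t$.

The algorithm goes through $t=1,\dots,m$ and stores the scalings. At stage $t$ it draws a fresh sample from $\mu_0$ and passes it through sampling runs for $1,\dots,t-1$. Conditionally on the stored scalings, provided they are good, the result is within $8mn^2\eta$ of $\mu_{t-1}$ in total variation. One more run then estimates $Z_{t-1}/Z_t$ and updates the scaling.

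For a sufficiently large polynomial $N$, all stages succeed with probability at least $0.9$. The estimated ratios and $Z_0$ then give $Z_m$ within relative error $\epsilon$. ∎

**(4.2) Corollary.** *Let $A,B$ be $n\times n$ matrices of negative type and let $w_1,\dots,w_n>0$. Suppose that the weights and all non-zero entries lie in $[e^{-\Lambda},e^\Lambda]$, where $\Lambda\ge1$. Then*
$$\sum_{|S|=s}w^SA(S)B(S)\tag{4.2.1}$$
*can be approximated within relative error $\epsilon$, with probability at least $0.9$, in time polynomial in $n$, $\Lambda$ and $1/\epsilon$.*

*Proof.* We may assume that $0<s<n$. If all off-diagonal entries are positive, we apply Theorem 4.1 with $P(S)=w^SA(S)$ and $Q(S)=B(S)$. Its hypothesis follows from Schoenberg's theorem and Lemma 3.2.

In general, (4.2.1) is either $0$ or at least $e^{-\Lambda n^2}$. Adding $\tau\in(0,1)$ to all off-diagonal entries preserves negative type and changes the sum by at most $\tau e^{O(\Lambda n^2)}$. We take $\tau=\epsilon e^{-C\Lambda n^2}$ with a large absolute constant $C$. An approximation of the perturbed sum then decides whether (4.2.1) vanishes, and approximates it if it does not. ∎

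**(4.3) Proofs of Theorems 1.2(1) and 1.4(1).** For Theorem 1.2(1), the ground set consists of the pairs $(i,z)$, where $z$ is an atom of $\nu_i$. The pair has weight $\nu_i(\{z\})$.

The off-diagonal entries of $A$ are $\rho(z-z')^\beta$, so $A$ has negative type by (3.1.1). The entry of $B$ at $(i,z),(i',z')$ is $1$ if $i\ne i'$ and $0$ otherwise. This is a matrix of squared distances between vertices of a regular simplex, so it has negative type. An $s$-set has $B(S)\ne0$ exactly when it contains one atom of each measure. Hence (4.2.1) equals $Z$.

For Theorem 1.4(1), we split every atom of the common measure into $\lceil s^2/\epsilon\rceil$ copies of equal weight. We let $A=B$ have off-diagonal entries $\rho(z-z')^{\beta/2}$. Then $s!$ times (4.2.1) is the part of $Z$ in which the particles occupy distinct copies. Given the positions of the particles, two of them share a copy with probability at most $\epsilon/2$. So that part lies between $(1-\epsilon/2)Z$ and $Z$. ∎

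**(4.4) Proof of Theorem 1.5.** Since $d$ is not fixed, a grid would be too large. We show that polynomially many random points suffice. Let $F$ be the product in (1.5.1), let $\mu$ be the probability measure proportional to $F$ times the Gaussian measure, and assume that $s\ge2$ and $\epsilon\le1/2$.

*Truncation.* Integration by parts gives
$$\mathbf E_\mu\sum_i\|v_i\|^2=sd+\mathbf E_\mu\sum_{i<j}\frac{2\alpha\|v_i-v_j\|^2}{1+\alpha\|v_i-v_j\|^2}\le sd+s^2 .$$
Let $\ell=\lceil\sqrt{(sd+s^2)/\epsilon}\,\rceil$. Restricting all $v_i$ to the ball of radius $\ell$ decreases (1.5.1) by at most the fraction $\epsilon$. We denote the restricted integral by $Z'$.

*The one-point density.* Fix $v_2,\dots,v_s$ and the direction of $v_1$. The conditional $\mu$-density of $r=\|v_1\|$ is proportional to $q(r)e^{-r^2/2}$. Here $q$ is a polynomial of degree at most $D=d+2s$, non-negative for $r\ge0$.

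On an interval $J\subset[0,\infty)$ of length $1$, Markov's inequality for polynomials gives $\max_J|q'|\le2D^2\max_Jq$. Hence $\max_Jq\le4D^2\int_Jq$. Taking $J=[r-1,r]$ for $r\ge1$ and $J=[0,1]$ otherwise, we see that the density of $r$ is at most $4\sqrt e\,D^2<7D^2$.

Let $\zeta$ be the law of a vector with uniform direction and independent length uniform in $[0,\ell]$. On the ball, the Gaussian measure equals $w\zeta$, where $w(v)$ is an explicit multiple of $\|v\|^{d-1}e^{-\|v\|^2/2}$. Let
$$\phi=\frac{F}{Z'}\prod_iw(v_i).$$
This is a probability density with respect to $\zeta^s$. Let $\phi_k$ be its $k$-point marginal density. By rotation invariance and the preceding bound, $\phi_1\le K:=14D^2\ell$.

*The $k$-point densities.* For any points $z_u$, consider the polynomial
$$\sum_{u_1,\dots,u_s}F(z_{u_1},\dots,z_{u_s})\,t_{u_1}\cdots t_{u_s}.$$
All its coefficients are positive. The Hessians of its quadratic derivatives have the form $\bigl(c_u(1+\alpha\|z_u-z_v\|^2)c_v\bigr)$ with $c_u>0$, so each is negative semidefinite on a hyperplane. The polynomial is therefore Lorentzian, and hence log-concave.

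Approximating $w\zeta$ by finitely supported measures, we conclude that for fixed $v_1,\dots,v_k$ in the ball, $k\le s$, the polynomial
$$G(t)=\frac1{Z'}\int F\ d\Bigl(w\zeta+\sum_{i=1}^kt_iw(v_i)\delta_{v_i}\Bigr)^{\otimes s}$$
is log-concave for $t\ge0$. We have $G(0)=1$ and $\partial_iG(0)=s\phi_1(v_i)\le sK$. Hence $G(t)\le\exp\left(sK\sum_it_i\right)$.

The coefficients of $G$ are non-negative, and that of $t_1\cdots t_k$ is
$$s(s-1)\cdots(s-k+1)\,\phi_k(v_1,\dots,v_k)\ge(s/e)^k\phi_k(v_1,\dots,v_k).$$
Substituting $t_i=1/(sK)$, we obtain $\phi_k\le(e^2K)^k$.

*Discretization.* We draw $z_1,\dots,z_n$ independently from $\zeta$ and let $U$ be the average of $\phi$ over all $s$-subsets of these points. Then $\mathbf EU=1$.

Two independent uniform $s$-subsets of $[n]$ share exactly $k$ elements with probability $p_k\le(s^2/n)^k/k!$. Since $\int\phi_k^2\,d\zeta^k\le\sup\phi_k$, we get
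$$\mathbf EU^2=\sum_{k=0}^sp_k\int\phi_k^2\,d\zeta^k\le\exp\left(\frac{e^2Ks^2}{n}\right).$$
For $n$ a large multiple of $Ks^2/\epsilon^2$, Chebyshev's inequality gives $|U-1|\le\epsilon$ with probability at least $0.99$.

The number $\binom nsZ'U$ is a sum (4.2.1) with weights $w(z_u)$ and off-diagonal entries $a_{uv}=1+\alpha\|z_u-z_v\|^2$, $b_{uv}=1$. With probability at least $0.99$, all $\|z_u\|\ge1/(100n)$, so the logarithms of the weights are polynomially bounded. We apply Corollary 4.2 and rescale $\epsilon$. ∎

## 5. Proofs of hardness

**(5.1) Networks of cells.** We fix four rational points $z_1,\dots,z_4\in\mathbb R^d$ and weights $\omega_1,\dots,\omega_4>0$. For $a\neq b$, let
$$F(ab)=\omega_a\omega_b\|z_a-z_b\|_p^\beta .$$
A *network* consists of $M$ cells, each with ports $1,2,3,4$, and of $s=2M$ particles, each with a list of ports.

A *placement* puts every particle at a port from its list, so that no port is used twice and every cell holds two particles. Its weight is the product over the cells of $F(ab)$, where $a,b$ are the occupied ports. Let $\mathcal W$ be the total weight of all placements.

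To realize the network by (1.1.1), we choose a large integer $R$ and put port $a$ of cell $j$ at the point $R^2je_1+Rz_a$. The measure $\nu_i$ gives weight $\omega_a$ to each port of type $a$ on the list of particle $i$. Then $\rho/R$ equals

- $\|z_a-z_b\|_p+O(1/R)$ between ports $a,b$ of one cell;
- $R|j-l|\bigl(1+O(1/R)\bigr)$ between ports of different cells $j,l$.

If cell $j$ holds $n_j$ particles, the number of pairs of particles in different cells is $\bigl(s^2-\sum_jn_j^2\bigr)/2$. It equals $4\binom M2$ when all $n_j=2$, and is smaller by at least $1$ otherwise. Two particles at one port contribute a factor $O(R^{-\beta})$. There are at most $(4M)^s$ terms in $Z$, so
$$\frac{Z}{R^{\beta\binom s2+4\beta\binom M2}\prod_{j<l}(l-j)^{4\beta}}=\mathcal W+O\!\left((2M)^{O(M^2)}R^{-\min\{1,\beta\}}\right).\tag{5.1.1}$$
The same estimate holds if the $\omega_a$ are rounded to rational numbers within $1/R$. Thus any error $2^{-\mathrm{poly}(M)}$ is achieved with $R$ of polynomial bit length.

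**(5.2) Proof of Theorem 1.2(2).** We first choose the cell so that, after multiplying all $\omega_a$ by a common constant,
$$F(12)=F(34)=1,\quad F(13)=F(24)=a,\quad F(14)=F(23)=b,\quad\text{with}\quad a+b<1 .$$

- In the plane, we take $z_1=(0,0)$, $z_2=(1,1)$, $z_3=(1,0)$, $z_4=(0,1)$ and equal weights. Then $a=b=2^{-\beta/p}$, so $a+b<1$ exactly when $\beta>p$.
- On the line, we take $z_1=0$, $z_2=2$, $z_3=3$, $z_4=1$, with $\omega_1=\omega_3=3^{-\beta/2}$ and $\omega_2=\omega_4=1$. Then $a=(3/4)^{\beta/2}$ and $b=(1/4)^{\beta/2}$, so $a+b<1$ exactly when $\beta>2$.

A *switch* is a row of $k$ cells, with two internal particles between each cell and the next. The list of the first particle is port $3$ of the cell and port $1$ of the next. The list of the second is port $4$ of the cell and port $2$ of the next. The external ports of the switch are ports $1,2$ of the first cell and ports $3,4$ of the last.

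Suppose that both external ports $1,2$ are occupied. Then every cell is forced into the state $12$, and the external ports $3,4$ are empty. If neither is occupied, every cell is forced into the state $34$. We call these two states of the switch *true* and *false*. Each has weight $1$.

If exactly one of the external ports $1,2$ is occupied, then every cell uses one of the ports $1,2$ and one of the ports $3,4$. The former is determined by the preceding cell, or by the external particle, and the two choices for the latter have weights $a$ and $b$. So the total weight of these states is $(a+b)^k$.

We reduce from positive 1-in-3 satisfiability, which is NP-complete [Sc78]. We are given $m$ clauses of three variables each, and ask for an assignment with exactly one true variable in every clause. We use one switch for each occurrence of a variable, and add the following external particles.

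- The switches of each variable are ordered cyclically. For each switch there is a *link particle*, whose list is the external port $3$ of this switch and the external port $1$ of the next.
- For each clause there are three *clause particles*. The list of one consists of the external ports $2$ of the three switches of the clause. The list of each of the other two consists of their external ports $4$.

We have $M=3mk$ cells and $6mk=2M$ particles, and every list has at most three ports.

Suppose that all switches are true or false. Then the link particles can be placed if and only if the switches of each variable agree. The clause particles can be placed if and only if every clause has exactly one true switch.

So $\mathcal W\ge1$ if the instance is satisfiable. If it is not, every placement has a switch that is neither true nor false. The $6m$ external particles can be placed in at most $3^{6m}$ ways, and hence
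$$\mathcal W\le3^{6m}(a+b)^k .$$

We take $k=m^t$ for a large constant $t=t(\delta)$, and choose $R$ so that the error in (5.1.1) is at most $(a+b)^k$. The bounds on $Z$ in the two cases then differ by a factor of $\exp(\Omega(k)-O(m))$. Since $s=6mk$, this exceeds $\exp(3s^{1-\delta})$ for large $m$. ∎

**(5.3) Proof of Theorem 1.3.** We use the same network with $k=1$, with all $\omega_a=1$, and with $z_1=z_4=0$, $z_2=z_3=1$ on the line. The $M=3m$ link particles get charge $c$, and the $M$ clause particles get charge $c'$.

Let $Q_j$ be the total charge in cell $j$. After every $\rho$ is divided by $R$, the pairs in different cells contribute $R$ to the power
$$\beta\sum_{j<l}Q_jQ_l=\beta\binom M2(c+c')^2-\frac\beta2\sum_j(Q_j-c-c')^2 .$$
We further divide by $\prod_{j<l}\bigl(R(l-j)\bigr)^{\beta(c+c')^2}$. Then a term with two particles at the same point is at most $(2M)^{O(M^2)}R^{-\kappa}$, for a constant $\kappa>0$.

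In the other terms each cell holds at most two particles, and hence exactly two. If some cell holds two equal charges, then $|Q_j-c-c'|=|c-c'|$, and a bound of the same form applies.

In the remaining terms, every cell has a link particle at port $1$ or $3$ and a clause particle at port $2$ or $4$, at different points. So every cell is in the state $12$ or $34$. As in Section 5.2, these terms correspond to the satisfying assignments, each counted $2^m$ times.

Hence the normalized integral equals $2^m$ times the number of satisfying assignments, up to an error that is less than $e^{-4s}$ for $R$ of polynomial bit length. An approximation within a factor of $e^s$ decides satisfiability. ∎

**(5.4) Proof of Theorem 1.4(2).** We use the standard device of replacing the vertices of a graph by mean-field ferromagnets, as in [G+24]. Finding a maximum cut in a cubic graph is NP-hard [Ya78]. We take two disjoint copies of the given graph. The result is a cubic graph with $M$ vertices and edge set $E$, in which some maximum cut has sides of equal size.

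Let $\gamma=\beta/2>4$ and fix a rational $\theta<1$ with $\gamma\theta>4$. Let $\tau=M^{-2}$ and $K=M^5$. To each vertex we assign a group of $K$ unit vectors, with inner products

- $-\theta/K$ within a group;
- $\tau/K$ between adjacent groups;
- $0$ otherwise.

The eigenvalues of this Gram matrix are at least $1-\theta-3\tau$, which is positive for large $M$. So such vectors exist in $\mathbb R^{MK}$. Rounding their coordinates to polynomially many bits changes $Z$ negligibly. We take the counting measure on these points and $s=MK/2$.

Suppose that an $s$-subset has $K(\frac12+x_j)$ points in group $j$, so that $\sum_jx_j=0$. Let $H$ be the binary entropy in natural logarithms, and define
$$\psi(x)=H\!\left(\tfrac12+x\right)+\frac{\gamma\theta}2x^2,\qquad\Psi(x)=\sum_j\psi(x_j)-\gamma\tau\sum_{\{j,l\}\in E}x_jx_l .$$
For unit vectors, $\|u-v\|^\beta=2^\gamma(1-\langle u,v\rangle)^\gamma$. We expand the logarithm of this factor and apply Stirling's formula. The terms linear in $x$ vanish because the graph is regular. We obtain
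$$\ln Z=C_0+K\max\Psi+O(M\ln K).\tag{5.4.1}$$
Here $C_0$ is explicit and depends only on $M$ and the fixed parameters, and the maximum is over $x\in[-\frac12,\frac12]^M$ with $\sum_jx_j=0$.

The derivative $\psi'(x)=\gamma\theta x-2\operatorname{artanh}(2x)$ is strictly concave for $x>0$ and has positive slope at $0$. So $\psi$ has exactly two maxima $\pm\xi\ne0$, both non-degenerate. Hence $\psi(x)\le\psi(\xi)-\kappa(|x|-\xi)^2$ for a constant $\kappa>0$.

Moving each $x_j$ to the nearer of $\pm\xi$ changes the edge term of $\Psi$ by $O\bigl(\tau\sum_j\bigl||x_j|-\xi\bigr|\bigr)$. Combining the two estimates, we get
$$\max\Psi=M\psi(\xi)-\gamma\tau\xi^2\bigl(|E|-2\operatorname{maxcut}\bigr)+O(\tau^2M),$$
where the lower bound comes from a maximum cut with equal sides.

Both $\tau^2M$ and $M\ln K/K$ are $o(\tau)$. By (5.4.1), an approximation of $Z$ within a factor of $2$ determines the maximum cut. ∎
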